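\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{The circumference of Type II ancient solutions\\ to the Ricci flow on the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

By an ancient solution we mean a smooth solution to the Ricci flow,
defined for $t\in(-\infty,\omega)$, each of whose time slices is
complete and has bounded curvature. Such a solution is of Type II if
$|t||\mathrm{Rm}|$ is unbounded as $t\rightarrow-\infty$; in
particular, it is not flat. The circumference at spatial infinity of a
complete noncompact surface is
\[
\mathcal{C}_g=\sup_K\,\inf_{U\supset K}\ell(\partial U),
\]
where $K$ is compact, $U$ is a relatively compact open set with
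piecewise smooth boundary, and $\ell$ denotes length.

In \cite{Chu}, Chu proves that a Type II ancient solution
$(\mathbb{R}^2,g(t))$ has finite circumference, independent of time,
and that $R_{\max}(t)\geq4$ when this circumference is $2\pi$. The
proof of finiteness draws on Ni's theorem on the asymptotic volume
ratio, Pogorelov's isometric embedding theorem, Shi's long time
existence theorem, and estimates of Ni and Tam for the
K\"{a}hler-Ricci flow. Daskalopoulos and Sesum \cite{DS} show that a
solution with finite circumference is a multiple of the cigar soliton,
and Chow \cite{Cho} gives a short account of their theorem. Both
\cite{DS} and \cite{Cho} take finiteness as a hypothesis, and use it to
control boundary terms at infinity.

We give one short argument for all of these results. Write
$g=v^{-1}(dx^2+dy^2)$. Completeness forces $v$ to grow at most
quadratically, and Hamilton's trace Harnack estimate gives
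\[
v\,\Delta^2v\geq(v_{xx}-v_{yy})^2+4v_{xy}^2,
\]
where $\Delta$ is the Euclidean Laplacian. Averaging $\Delta^2v$ over
circles then shows that both sides vanish, so that $v$ is a quadratic
polynomial.

The two ingredients are known, although we prove both below. The
growth bound is Proposition 2.4 of \cite{DS}, where it is obtained
using the flow; for a version that concerns a single metric, see
Belegradek and Hu \cite[Theorem 1.1]{BH}. The identity behind the
differential inequality is, in other notation, Chow's formula
\cite{Cho} for $\Delta_g(R+|\nabla f|^2)$ with $f=\log v$. Its
integrated form is in \cite{DS}, and Daskalopoulos, Hamilton and Sesum
make the corresponding computation on the sphere in
\cite[Lemma 2.1]{DHS}. What we add is the way in which the two are
combined. Since $R+|\nabla f|^2=\Delta v$ is itself a Laplacian, one
can keep integrating in the radius until only $v$ remains. No boundary
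term has to be estimated, and the finiteness of the circumference
becomes a conclusion.

In section 2, we recall the Harnack estimate and prove the growth
bound. Section 3 contains the main result, Theorem \ref{thm:main},
which determines the solution and its circumference. In section 4, we
read off the value of $R_{\max}$.

\section{The conformal factor}

In a conformal coordinate $z=x+iy$, let $D$ and $\Delta$ be the
Euclidean gradient and Laplacian, and let $\nabla$ and $\Delta_g$ be
those of the metric $g=v^{-1}|dz|^2$. Then
\begin{equation}\label{eq:R}
\Delta_g=v\Delta\quad\text{and}\quad
R=v\Delta\log v=\Delta v-\frac{|Dv|^2}{v}.
\end{equation}

\subsection{The Harnack estimate}

On a surface the Ricci flow is $\partial_tg=-Rg$. It preserves the
conformal class, and $\partial_tR=\Delta_gR+R^2$. As is well known,
every complete ancient solution has $R\geq0$
\cite[Corollary 2.5]{Che}. We use the two-dimensional case of the trace
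Harnack estimate.

\medskip

\noindent\textbf{Theorem} (Hamilton \cite[Corollary 1.2]{H}).
\textit{Let $g(t)$, $t\in[t_0,t_1]$, be a complete solution to the
Ricci flow on a surface, with bounded nonnegative curvature. Then for
$t>t_0$ and every tangent vector $X$,}
\[
\partial_tR+\frac{R}{t-t_0}+2X(R)+R\,g(X,X)\geq0.
\]

On an ancient solution we let $t_0\rightarrow-\infty$ and obtain
\begin{equation}\label{eq:harnack}
\Delta_gR+R^2+2X(R)+R\,g(X,X)\geq0.
\end{equation}

\noindent\textbf{Remark}. The curvature bound of an ancient solution is
usually understood to be locally uniform in time, as Hamilton's theorem
requires. Nothing is lost by this convention. Indeed, a complete metric
of bounded curvature has a complete flow of bounded curvature for a
short time \cite{Sh}, and a complete flow on a surface is determined by
its initial metric \cite{T}. Hence, for each $t_0$, the curvature of
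$g(t)$ is bounded on some interval $[t_0,t_1]$ with $t_1>t_0$. Suppose
that the supremum $T$ of such $t_1$ is less than $\omega$. Hamilton's
theorem with $X=0$ gives $(t-t_0)R(\cdot,t)\leq(T-t_0)R(\cdot,T)$ for
$t_0<t<T$. So the curvature is bounded on $[t_0,T]$, and therefore
slightly beyond $T$, which is a contradiction.

\subsection{The growth at spatial infinity}

This subsection concerns a single metric. We start from the gradient
estimate of Cheng and Yau, whose usual proof is very short on a
surface.

\begin{lemma}[Cheng-Yau \cite{CY}]\label{lemma:gradient}
Let $h$ be a positive harmonic function on a geodesic ball $B(p,r)$ in
a complete surface with $R\geq0$. Then $|\nabla h|(p)\leq2h(p)/r$.
\end{lemma}

\begin{proof}
We may assume that $\nabla h(p)\neq0$ and, by exhausting the ball with
smaller ones, that $h$ is positive and harmonic near its closure. Put
$d=\mathrm{dist}(p,\cdot)$. The function $F=(r^2-d^2)|\nabla h|/h$ has
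a positive maximum at some $q\in B(p,r)$. In a local conformal
coordinate $|\nabla h|=2\sqrt{v}\,|h_z|$ with $h_z$ holomorphic, so
$\Delta_g\log|\nabla h|=R/2\geq0$ near $q$. The Laplacian comparison
theorem gives $\Delta_gd^2\leq4$, in Calabi's barrier sense on the cut
locus. Thus at $q$,
\[
0\geq\Delta_g\log F\geq
\frac{|\nabla h|^2}{h^2}-\frac{4}{r^2-d^2}-\frac{4d^2}{(r^2-d^2)^2}
=\frac{F^2-4r^2}{(r^2-d^2)^2}.
\]
Hence $F(p)\leq F(q)\leq2r$.
\end{proof}

Now let $g$ be a complete metric on $\mathbb{R}^2$ with $R\geq0$.
Letting $r\rightarrow\infty$ in Lemma \ref{lemma:gradient} shows that
its positive harmonic functions are constant, so it is not conformal to
the disc. By the uniformization theorem, it is conformal to
$\mathbb{C}$, a fact due to Blanc and Fiala \cite{BF}.

\begin{lemma}\label{lemma:growth}
If $g=v^{-1}|dz|^2$ is a complete metric on $\mathbb{C}$ with
$R\geq0$, then there is a constant $C$ such that $v\leq C|z|^2$ for
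$|z|\geq1$.
\end{lemma}

\begin{proof}
The function $h=\log|z|$ is positive and harmonic outside the closed
unit disc. By completeness, the geodesic ball $B(z,1)$ misses this disc
when $|z|$ is large. For such $z$, Lemma \ref{lemma:gradient} gives
\[
\frac{v}{|z|^2}=|\nabla h|^2\leq4(\log|z|)^2.
\]
Let $\varphi=\log(v/|z|^2)$ and $\varepsilon>0$. Then
$\varphi-\varepsilon\log|z|$ tends to $-\infty$ at infinity, and it is
subharmonic on $\{|z|\geq1\}$ by \eqref{eq:R}. By the maximum
principle, it is at most $\max_{|z|=1}\varphi$ there. Now let
$\varepsilon\rightarrow0$.
\end{proof}

\section{The circumference of Type II ancient solutions on $\mathbb{R}^2$}

\begin{theorem}\label{thm:main}
Let $(\mathbb{R}^2,g(t))$ be a Type II ancient solution. Then
$\mathcal{C}_{g(t)}$ is finite and does not depend on $t$. More
precisely, there are constants $a,b>0$ and a conformal coordinate
$z:\mathbb{R}^2\rightarrow\mathbb{C}$, a diffeomorphism, such that for
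all $t$
\begin{equation}\label{eq:cigar}
g(t)=\frac{|dz|^2}{a|z|^2+be^{4at}}\quad\text{and}\quad
\mathcal{C}_{g(t)}=\frac{2\pi}{\sqrt{a}}.
\end{equation}
\end{theorem}

\begin{proof}
By section 2, we can write $g(t)=v(\cdot,t)^{-1}|dz|^2$ on
$\mathbb{C}$, with $z$ independent of $t$. In view of \eqref{eq:R}, the
flow becomes
\begin{equation}\label{eq:flow}
v_t=Rv=v\Delta v-|Dv|^2.
\end{equation}
We first work at a fixed time.

\begin{lemma}\label{lemma:bilaplacian}
We have $v\,\Delta^2v\geq(v_{xx}-v_{yy})^2+4v_{xy}^2$.
\end{lemma}

\begin{proof}
Since $\Delta v=R+|Dv|^2/v$, the product rule gives
\[
\Delta(Rv)=v\Delta R+R^2+2Dv\cdot DR+R\,\frac{|Dv|^2}{v}.
\]
This is the left hand side of \eqref{eq:harnack} for
$X=v_x\partial_x+v_y\partial_y$, so it is nonnegative. Using
$\Delta|Dv|^2=2|D^2v|^2+2Dv\cdot D\Delta v$, we get
\begin{align*}
0\leq\Delta(Rv)&=\Delta\left(v\Delta v-|Dv|^2\right)\\
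&=v\,\Delta^2v+(\Delta v)^2-2|D^2v|^2\\
&=v\,\Delta^2v-(v_{xx}-v_{yy})^2-4v_{xy}^2.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lemma:biharmonic}
We have $\Delta^2v\equiv0$.
\end{lemma}

\begin{proof}
Let $\overline{w}(r)$ be the mean of a smooth function $w$ over the
Euclidean circle $|z|=r$. By the divergence theorem,
\begin{equation}\label{eq:mean}
r\,\overline{w}\,'(r)=\int_0^r\overline{\Delta w}(s)\,s\,ds.
\end{equation}
Lemma \ref{lemma:bilaplacian} gives $\Delta^2v\geq0$. Suppose that
$\Delta^2v>0$ somewhere. Then \eqref{eq:mean} with $w=\Delta v$ shows
that $(\overline{\Delta v})'(r)\geq\delta/r$ for some $\delta>0$ and
all large $r$. Hence $\overline{\Delta v}(r)\rightarrow\infty$ as
$r\rightarrow\infty$. Now \eqref{eq:mean} with $w=v$ gives
$\overline{v}\,'(r)/r\rightarrow\infty$, and so
$\overline{v}(r)/r^2\rightarrow\infty$. This contradicts Lemma
\ref{lemma:growth}.
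\end{proof}

The two lemmas give $v_{xx}=v_{yy}$ and $v_{xy}=0$. Differentiating
these equations, we see that all third derivatives of $v$ in space
vanish. Thus
\[
v=a|z|^2+\beta\cdot(x,y)+c,
\]
where $a,c\in\mathbb{R}$ and $\beta\in\mathbb{R}^2$ depend smoothly on
$t$. Equation \eqref{eq:flow} now reads $v_t=4ac-|\beta|^2$. The right
hand side does not involve $z$, so $a$ and $\beta$ are constant in
time. Since $v>0$, either $a>0$, or else $a=0$ and $\beta=0$. In the
second case the solution is flat, and so not of Type II. Hence $a>0$,
and after a translation of $z$ we have $\beta=0$. Then $c>0$ and
$c'=4ac$, that is, $c=be^{4at}$ with $b>0$. This is the first formula
in \eqref{eq:cigar}.

It remains to compute the circumference. The circle $|z|=r$ has length
\[
L(r)=\frac{2\pi r}{\sqrt{ar^2+c}},
\]
which increases to $2\pi/\sqrt{a}$. Every compact set lies inside such
a circle, so $\mathcal{C}_{g(t)}\leq2\pi/\sqrt{a}$. Conversely, let $U$
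be a relatively compact open set containing $\{|z|\leq r\}$. Then
$\partial U$ meets every Euclidean ray from the origin. It also lies in
$\{|z|>r\}$, where $g(t)\geq(L(r)/2\pi)^2d\theta^2$ with
$\theta=\arg z$. Therefore $\ell(\partial U)\geq L(r)$, and letting
$r\rightarrow\infty$ gives $\mathcal{C}_{g(t)}\geq2\pi/\sqrt{a}$.
\end{proof}

\section{The value of $R_{\max}$}

Write $R_{\max}(t)=\sup R(\cdot,t)$. Chu's bound $R_{\max}(t)\geq4$ now
follows, with equality.

\begin{corollary}
A Type II ancient solution $(\mathbb{R}^2,g(t))$ with circumference
$2\pi$ is the cigar soliton, and $R_{\max}(t)=4$ for all $t$.
\end{corollary}

\begin{proof}
In \eqref{eq:cigar} we have $a=1$, which gives the cigar soliton. By
\eqref{eq:R},
\[
R=\frac{4be^{4t}}{|z|^2+be^{4t}},
\]
and the maximum of this function is $4$, attained at $z=0$.
\end{proof}

\noindent\textbf{Remark}. Lemmas \ref{lemma:bilaplacian} and
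\ref{lemma:biharmonic} use only completeness, $R\geq0$ and
\eqref{eq:harnack} on one time slice. When $R>0$, minimizing over $X$
shows that \eqref{eq:harnack} is equivalent to
$\Delta_g\log R+R\geq0$. Hence every complete metric on $\mathbb{R}^2$
with $R>0$ and $\Delta_g\log R+R\geq0$ is isometric to a multiple of
the cigar metric, whether or not it is known to come from a flow.

\end{document}
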